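\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\ve{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ent}{ent}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}

\begin{document}

\title{Phase transitions from $\exp(n^{2/3})$ to $\exp(n^{3/4})$ and the exponent $1/9$ in the asymptotics of solid partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $s_{n,m}$ count the solid partitions of $n$ with parts at most $m$. For $2\le m\le n^{1/4}$ we prove that $\log s_{n,m}=3(\zeta(3)/4)^{1/3}m^{1/3}n^{2/3}-\Delta_{n,m}$, where $\Delta_{n,m}$ is of order $m^{23/9}n^{1/9}$ up to a factor $\log^{5/3}(2n^{1/4}/m)$. For each fixed $m\ge2$ the second term is thus $n^{1/9+o(1)}$, which no product of MacMahon's type can produce. We also show, in every dimension $d\ge2$, that bounding the parts yields a transition from $\exp(n^{(d-1)/d})$ to $\exp(n^{d/(d+1)})$, governed by a single function of $mn^{-1/(d+1)}$.
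\end{abstract}

\section{Introduction}

The classical asymptotic formulas for partitions come from product formulas. From Euler's product $P(z):=\prod_{k\ge1}(1-z^k)^{-1}$, Hardy and Ramanujan \cite{HR} deduced that the number of partitions of $n$ grows like $\exp(\pi\sqrt{2n/3})$. From MacMahon's product $M(z):=\prod_{k\ge1}(1-z^k)^{-k}$, Wright \cite{Wright} deduced that the number of plane partitions of $n$ satisfies
\begin{equation}\label{eq:wright}
[z^n]M(z)\sim cn^{-25/36}e^{\beta n^{2/3}},\quad\text{with}\quad \beta:=3\bigl(\zeta(3)/4\bigr)^{1/3}.
\end{equation}
Fang, Hwang and Kang \cite{FHK} asked how one order of growth turns into the other when a structural parameter varies. They answered this for banded and for $m$-rowed plane partitions, by a saddle-point analysis of the corresponding products. We take up the same question in higher dimensions, where no product formula is available.

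We identify a \emph{$d$-dimensional partition} of $n$ with its diagram, an order ideal with $n$ cells in $\N^{d+1}$, where $\N=\{0,1,\dots\}$. Let $p_d(n)$ be their number, and let $p_d(n,m)$ count those with all parts at most $m$, that is, those contained in $\N^d\times\{0,\dots,m-1\}$. By symmetry the bound may be placed on any one coordinate. The case $d=3$ is that of \emph{solid partitions}, and we write
\[
s_{n,m}:=p_3(n,m),\qquad S_m(z):=\sum_{n\ge0}s_{n,m}z^n.
\]
Thus $s_{n,m}$ counts the chains $\pi^1\supseteq\dots\supseteq\pi^m$ of plane partitions with total size $n$. We call the $\pi^i$ the \emph{layers}.

The product that MacMahon \cite[Art.~424]{MacMahon} considered for solid partitions takes, for parts at most $m$, the form
\begin{equation}\label{eq:mac}
\sum_{n\ge0}\hat s_{n,m}z^n:=\prod_{0\le j<m}\ \prod_{k\ge1}(1-z^{k+j})^{-k}.
\end{equation}
It is incorrect \cite{ABMM}, and it enumerates solid partitions by a different statistic \cite{AY}. Whether it is asymptotically correct has been studied for unrestricted parts, both numerically \cite{MR,BGP,DG} and through explicit bounds \cite{Yel}. The order of $\log p_d(n)$ was found in \cite{BPA}, and Kalita and Rolen \cite{KR} have just proved that
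\begin{equation}\label{eq:gamma}
\gamma_d:=\lim_{n\to\infty}n^{-d/(d+1)}\log p_d(n)
\end{equation}
exists and is positive for every $d$. We know of no result giving the order of a second term for solid partitions, even with two layers.

Ignoring the inclusions between the layers gives $S_m(z)\le M(z)^m$ for $0<z<1$; the same bound is used for tilings in \cite{DWMB}. It implies that
\[
\Delta_{n,m}:=\beta m^{1/3}n^{2/3}-\log s_{n,m}\ge0 .
\]
For fixed $m\ge2$, the product \eqref{eq:mac} predicts that $\Delta_{n,m}$ is of order $n^{1/3}$. The analogous deficit for $m$-rowed plane partitions is of order $\log n$. Our main result shows that the truth lies between the two.

\begin{thm}\label{thm:main}
There are absolute constants $c,C>0$ such that, for all large $n$ and all $2\le m\le n^{1/4}$,
\begin{equation}\label{eq:main}
c\,m^{23/9}n^{1/9}\le\Delta_{n,m}\le C\,m^{23/9}n^{1/9}\log^{5/3}\Bigl(\frac{2n^{1/4}}m\Bigr).
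\end{equation}
In particular, $\log s_{n,m}=\beta m^{1/3}n^{2/3}-n^{1/9+o(1)}$ for every fixed $m\ge2$.
\end{thm}

The exponents in \eqref{eq:main} are sharp. We expect that the logarithmic factor can be removed, but we do not prove this. It follows that MacMahon's product falls short throughout the range below $n^{1/4}$, and that it cannot be repaired by other exponents of the same kind.

\begin{coro}\label{cor:mac}
There is $c>0$ such that $s_{n,m}\ge\hat s_{n,m}\exp(c\,m^{5/3}n^{1/3})$ whenever $2\le m\le cn^{1/4}$.
\end{coro}

\begin{coro}\label{cor:product}
Fix $m\ge2$. As $t\to0^+$,
\begin{equation}\label{eq:gf}
\log S_m(e^{-t})=m\zeta(3)t^{-2}-t^{-1/3+o(1)}.
\end{equation}
If $S_m(z)=\prod_{k\ge1}(1-z^k)^{-c_k}$, then $c_k$ is not eventually equal to a quasi-polynomial in $k$.
\end{coro}

The two terms $m^{1/3}n^{2/3}$ and $m^{23/9}n^{1/9}$ meet at $m=n^{1/4}$, where both equal $n^{3/4}$. This is the location of the phase transition. To first order we can describe it in every dimension.

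\begin{thm}\label{thm:pt}
For each $d\ge2$ there is a continuous nondecreasing function $\Phi_d:(0,\infty)\to(0,\infty)$ such that, with $\alpha:=mn^{-1/(d+1)}$,
\[
\frac{\log p_d(n,m)}{n^{d/(d+1)}}\sim\Phi_d(\alpha)
\]
as $n\to\infty$, uniformly in $m\ge1$. Moreover,
\[
\Phi_d(\alpha)\sim\begin{cases}\gamma_{d-1}\alpha^{1/d},&\text{if }\alpha\to0;\\ \gamma_d,&\text{if }\alpha\to\infty.\end{cases}
\]
\end{thm}

The function $\Phi_2$ is computed in \cite[Theorem~6.1]{FHK}, and the endpoint $\alpha=\infty$ is \eqref{eq:gamma}. For solid partitions the two theorems together give
\[
c\,\alpha^{23/9}\le\beta\alpha^{1/3}-\Phi_3(\alpha)\le C\alpha^{23/9}\log^{5/3}(2/\alpha)\qquad(0<\alpha\le1).
\]

The exponents have the following heuristic explanation, which the proofs do not use. A typical layer has linear size $L\asymp(n/m)^{1/3}$, and its limit shape has three flat facets \cite{CK}. By the work of Ferrari and Spohn \cite{FS}, the edge of a facet has correlation length $L^{2/3}$, so it consists of about $L^{1/3}$ nearly independent pieces. Translating the surface by $h$ units is almost free away from the facets, but costs about $h^{5/3}$ on each of these pieces. Stacking $m$ layers then costs $m^{8/3}L^{1/3}\asymp m^{23/9}n^{1/9}$.

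For the upper bound on $s_{n,m}$, we cut a chain of layers along hooks and reassemble it into $m$ other plane partitions of the same total size. The original and the new $m$-tuple cannot both be typical near a facet. We quantify this with the correlation kernel of Okounkov and Reshetikhin \cite{OR}. For the lower bound, we separate the layers by logarithmic translations, as is usual for entropic repulsion \cite{BEF}. The main point there is an exact cancellation between the entropy and the volume lost in a translation. In the critical phase of Theorem~\ref{thm:pt} we follow the variational scheme of Cohn, Kenyon and Propp \cite{CKP}; a principle of the same kind underlies \cite{KR}.

Section~\ref{sec:pp} collects uniform estimates for one random plane partition. Sections~\ref{sec:upper} and~\ref{sec:lower} prove the two halves of Theorem~\ref{thm:main}, and the latter ends with the corollaries. Section~\ref{sec:pt} proves Theorem~\ref{thm:pt}.

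\textbf{Notations.} The letters $c,C$ denote positive constants that may change at each occurrence. They are absolute, except in Section~\ref{sec:pt}. We write $q=e^{-t}$ and $L=1/t$, with $L$ large, $x_\pm=\max\{\pm x,0\}$, and $\one=(1,\dots,1)$. For an operator, $\|\cdot\|_p$ is the Schatten norm.

\section{Uniform estimates for random plane partitions}\label{sec:pp}

Let $\sigma\subset\N^3$ be a random plane partition with $\PP(\sigma)=q^{|\sigma|}/M(q)$. We recall that
\begin{equation}\label{eq:logM}
\log M(q)=\sum_{\ell\ge1}\frac1{4\ell\sinh^2(\ell t/2)}\le\zeta(3)L^2,\qquad
\log M(q)=\zeta(3)L^2-\frac{\log L}{12}+O(1);
\end{equation}
see \cite{Wright}. Differentiating the series gives $\E|\sigma|^2=O(L^6)$.

\subsection{Exact expression for the correlation kernel}

The $j$th \emph{level} of $\sigma$ is the Young diagram $\sigma_j:=\{(x,y):(x,y,j-1)\in\sigma\}$, for $j\ge1$. The \emph{particles} of \emph{slice} $k\in\Z$ are the distinct integers
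\[
X_j^k:=\#\{(x,y)\in\sigma_j:x-y=k\}-j\qquad(j\ge1).
\]
Let $N_k(I)$ be the number of these particles in $I\subset\Z$, and put $N_k(y):=N_k([y,\infty))$.

For a lattice line $v$ parallel to $\one$, the \emph{height} $\eta_\sigma(v)$ is the number of cells of $\sigma$ on $v$. Then $\sigma\subseteq\sigma'$ if and only if $\eta_\sigma\le\eta_{\sigma'}$. Each such line passes through exactly one point $(y+k_+,y+k_-,0)$ with $k,y\in\Z$, and we denote it by $v(k,y)$. The inequality $X_j^k\ge y$ always holds when $j\le y_-$. For larger $j$ it says that $(y+k_+,y+k_-,0)+(j-1)\one\in\sigma$. Hence
\begin{equation}\label{eq:height}
N_k(y)=\eta_\sigma(v(k,y))+y_- .
\end{equation}

Define
\[
F_k(z):=\prod_{i\ge0}\frac{1+a_iz}{1+a_i/z}=\sum_{\ell\in\Z}J^k_\ell z^\ell\quad(|z|\ge1),\qquad a_i:=q^{|k|/2+i+1/2}.
\]
The partitions $(X_j^k+j)_{j\ge1}$ are the conjugates of the diagonal slices of $\sigma$. They form the Schur process of \cite{OR}, with each factor $(1-az^{\pm1})^{-1}$ replaced by $1+az^{\pm1}$. By \cite[Theorem~1]{OR}, the points $(k,X_j^k)$ form a determinantal process. For $k,k'\ge0$ its kernel is the coefficient of $z^{x+1/2}w^{-x'-1/2}$ in
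\[
\frac{\sqrt{zw}}{z-w}\cdot\frac{F_k(q^{k/2}z)}{F_{k'}(q^{k'/2}w)},
\]
expanded in $|z|>|w|$ if $k\ge k'$ and in $|z|<|w|$ otherwise. We use $1/F_k(z)=F_k(1/z)$ and drop a factor of the form $f(k,x)/f(k',x')$, which does not affect the determinants. The kernel becomes
\begin{equation}\label{eq:kernel}
\sum_{\ell\in\Z}J^k_{x+\ell}\,G_\ell(k,k')\,J^{k'}_{x'+\ell},\qquad
G_\ell(k,k'):=q^{|k-k'|\,|\ell-\frac12|/2}\times\begin{cases}1,&k\ge k',\ \ell\ge1;\\-1,&k<k',\ \ell\le0;\\0,&\text{otherwise.}\end{cases}
\end{equation}

Now fix one slice $k$, of either sign by symmetry, and omit the index $k$. Identify $\ell^2(\Z)$ with $L^2([-\pi,\pi],d\theta/2\pi)$ through $e_x:=e^{ix\theta}$, and let $\Pi_+$ and $\Pi_-$ project onto the indices $x\ge0$ and $x<0$. Since $|F|=1$ on the unit circle, the kernel of the slice is the orthogonal projection $K=F\Pi_-\bar F$. By Parseval's identity there is a random integer $\xi$ with $\PP(\xi=\ell)=J_\ell^2$, and
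\begin{equation}\label{eq:moments}
K(x,x)=\PP(\xi>x),\qquad\E N(y)=\E(\xi-y)_+,\qquad\Var N(I)=\|1_IK1_{I^c}\|_2^2 .
\end{equation}

For a Hermitian kernel, a particle count $X$ with finite mean is distributed as a sum of independent Bernoulli variables \cite[Theorem~7]{HKPV}. Hence $\E e^{\pm(X-\E X)}\le e^{\Var X}$, and Markov's inequality for $\cosh(X-\E X)-1$ gives
\begin{equation}\label{eq:tail}
\PP(|X-\E X|\ge u)\le C\,\Var(X)\,e^{\Var X-u}\qquad(u\ge1).
\end{equation}

The natural scale of slice $k$ is $\Lambda=\Lambda_k:=Lq^{|k|/2}$, because
\begin{equation}\label{eq:sums}
c\Lambda\le\sum_ia_i(1-a_i)\le\sum_ia_i\le\Lambda .
\end{equation}
Write $F(e^{i\theta})=e^{i\varphi(\theta)}$ and $V:=\varphi'$. Then $V$ is even with mean zero, $\E\xi^2\le\max V^2$, and
\[
V'(\theta)=-\sum_i\frac{2a_i(1-a_i^2)\sin\theta}{(1+2a_i\cos\theta+a_i^2)^2}.
\]
So $V$ decreases on $[0,\pi]$. Since $(1-a_i)^{-1}\le C(1+\Lambda)$, we have
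\begin{equation}\label{eq:V}
|V'(\theta)|\ge c\Lambda|\sin\theta|,\qquad|V|+|V'|\le C\Lambda(1+\Lambda)^3 .
\end{equation}
The maximum $b=b_k:=V(0)=\sum_i2a_i/(1+a_i)\le2\Lambda$ marks the edge of the facet.

\subsection{Estimates near the edge}

\begin{lem}\label{lem:edge}
There is an absolute constant $\kappa\ge2$ such that, whenever $\Lambda^{1/3}\le D\le\Lambda$,
\begin{align}
\PP(\xi\ge b+u)&\le C(D/\Lambda)^{1/2}e^{-u/D}&&(u\in\mathbb R),\label{eq:edge1}\\
\E N(y)&\ge cD^{3/2}\Lambda^{-1/2}&&(y\le b-\kappa D).\label{eq:edge2}
\end{align}
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{eq:laplace}
\mu(s):=\E e^{s(\xi-b)}\asymp(s\Lambda)^{-1/2}\qquad\bigl(\tfrac12\Lambda^{-1}\le s\le2\Lambda^{-1/3}\bigr).
\end{equation}
By Parseval's identity, $\E e^{s\xi}$ is the mean of $|F(e^{s/2+i\theta})|^2$. At $\theta=0$, the factor belonging to $a=a_i$ has logarithm $2sa/(1+a)+O(as^3)$, so the product is $e^{sb+O(1)}$. The ratio of this factor at $\theta$ to its value at $0$ is
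\[
\frac{1-w_+\sin^2(\theta/2)}{1-w_-\sin^2(\theta/2)},\qquad w_\pm:=\frac{4ae^{\pm s/2}}{(1+ae^{\pm s/2})^2}\le1,
\]
and
\[
w_+-w_-=\frac{8a(1-a^2)\sinh(s/2)}{(1+ae^{s/2})^2(1+ae^{-s/2})^2}\asymp sa(1-a).
\]
By \eqref{eq:sums}, the product of the ratios is at most $e^{-cs\Lambda\theta^2}$ for $|\theta|\le\pi$, and at least $e^{-Cs\Lambda\theta^2}$ for $|\theta|\le c$. This proves \eqref{eq:laplace}, and \eqref{eq:edge1} follows with $s=1/D$.

The event $\xi<b-(\kappa-1)D$ contributes at most $e^{-(\kappa-1)/2}\mu(1/(2D))$ to $\mu(1/D)$. For large $\kappa$ this is at most half of $\mu(1/D)$. The Cauchy--Schwarz inequality then gives
\[
\PP\bigl(\xi\ge b-(\kappa-1)D\bigr)\ge\frac{\mu(1/D)^2}{4\mu(2/D)}\ge c(D/\Lambda)^{1/2}.
\]
On this event $\xi-y\ge D$, so \eqref{eq:edge2} follows from \eqref{eq:moments}.
\end{proof}

\subsection{Uniform bounds for the variance}

Logarithmic variance is classical for the sine process \cite{CL}. We need it uniformly over all slices and positions, including the edges. We use van der Corput's first derivative test \cite[Ch.~VIII]{Stein}: if, on an interval, $\psi'$ is monotone with $|\psi'|\ge u$ and $\chi$ is monotone with values in $[0,1]$, then $|\int\chi e^{i\psi}|\le C/u$.

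\begin{lem}\label{lem:var}
For every $y\in\Z$ and every nonempty finite interval $I$,
\[
\Var N(y)\le C\log(2+\Lambda),\qquad\Var N(I)\le C\log(2|I|).
\]
\end{lem}

\begin{proof}
\emph{Half-lines.} By \eqref{eq:moments}, applied also with $1-K$ in place of $K$, the variance is at most $\min\{\E(\xi-y)_+,\E(\xi-y)_-\}\le\E\xi^2/|y|$. In view of \eqref{eq:V}, we may assume that $|y|\le(2+\Lambda)^C$.

Put $E:=Fe_{-y}$, whose phase has derivative $V-y$, and $\tilde K:=E\Pi_-\bar E$. The variance equals $\|\Pi_+\tilde K\Pi_-\|_2^2$. Let $\chi$ be the function $V-y+\frac12$ truncated to $[0,1]$. Then
\[
\tilde K=\chi-(1-\tilde K)\chi+(1-\chi)\tilde K-[\tilde K,\chi].
\]
As $\chi$ commutes with $E$, it follows that
\[
\|\Pi_+\tilde K\Pi_-\|_2\le3\|\Pi_+\chi\Pi_-\|_2+\|\Pi_+\chi\bar E\Pi_-\|_2+\|\Pi_+(1-\chi)E\Pi_-\|_2 .
\]
Let $f$ be one of $\chi$, $\chi\bar E$, $(1-\chi)E$. We have $\|\Pi_+f\Pi_-\|_2^2=\sum_{\ell\ge1}\ell|\hat f(\ell)|^2$. On the support of $\chi$ we have $V-y+\ell\ge\ell-\frac12$, and on the support of $1-\chi$ we have $V-y-\ell\le\frac12-\ell$. The derivative test on $[-\pi,0]$ and $[0,\pi]$ therefore gives $|\hat f(\ell)|\le C/\ell$ for $\ell\ge1$. Also $\sum\ell^2|\hat f(\ell)|^2\le\sup|f'|^2\le B:=(2+\Lambda)^C$. Splitting the sum at $\ell=B$ gives $\sum_{\ell\ge1}\ell|\hat f(\ell)|^2\le C\log B$.

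\emph{Finite intervals.} If $|I|>\Lambda^{1/3}$, the claim follows from the first bound. Let $|I|\le\Lambda^{1/3}$, fix $y\in I$, and let $Q$ be multiplication by the indicator of the arc $\{V>y\}$. Its Fourier coefficients are $O(1/|\ell|)$, so $\|1_IQ1_{I^c}\|_2^2\le C\log(2|I|)$. It remains to show that $\|(K-Q)e_x\|^2\le C\Lambda^{-1/3}$ for $x\in I$.

From $K-Q=K(1-Q)-(1-K)Q$ we get
\[
\|(K-Q)e_x\|^2=\sum_{\ell\in\Z}\Bigl|\int_{\mathcal A_\ell}e^{-i(\varphi(\theta)+(\ell-x)\theta)}\frac{d\theta}{2\pi}\Bigr|^2,
\]
where $\mathcal A_\ell=\{V>y\}$ for $\ell\ge0$ and $\mathcal A_\ell=\{V\le y\}$ for $\ell<0$. On $\mathcal A_\ell$ we have $|V+\ell-x|\ge|\ell|-|I|$, so the integral is $O(1/|\ell|)$ when $|\ell|\ge2\Lambda^{1/3}$. For every $\ell$, the set where $|V+\ell-x|\le\Lambda^{1/3}$ has measure $O(\Lambda^{-1/3})$ by \eqref{eq:V}. Applying the derivative test on its complement shows that every integral is $O(\Lambda^{-1/3})$. Summing these two bounds completes the proof.
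\end{proof}

\section{Upper bound for $s_{n,m}$}\label{sec:upper}

The ratio $S_m(q)/M(q)^m$ is the probability that $m$ independent random plane partitions form a chain $\pi^1\supseteq\dots\supseteq\pi^m$.

\begin{prop}\label{prop:upper}
For large $L$ and $2\le m\le2L$, we have $S_m(q)\le M(q)^m\exp(-cm^{8/3}L^{1/3})$.
\end{prop}

This implies the left inequality in \eqref{eq:main}. Indeed,
\begin{equation}\label{eq:saddle}
\min_{L>0}\Bigl(\frac nL+m\zeta(3)L^2\Bigr)=\beta m^{1/3}n^{2/3},\quad\text{attained at}\quad L_*:=\Bigl(\frac n{2\zeta(3)m}\Bigr)^{1/3}.
\end{equation}
The condition $m\le n^{1/4}$ gives $m\le2L_*$ and $L_*\to\infty$. We then apply $s_{n,m}\le q^{-n}S_m(q)$ and \eqref{eq:logM} at $L=L_*$.

\subsection{Concentration along the edge}

Let $1\le\nu\le L/8$ and $D:=\nu^{2/3}L^{1/3}$. Let $\mathcal K$ be the set of multiples of $\lceil4L/D\rceil$ in $[L,2L]$, so that $|\mathcal K|\ge cD$. For $k\in\mathcal K$ we have $L/e\le\Lambda_k\le L$. With $y_k:=\lfloor b_k-\kappa D\rfloor$, Lemma~\ref{lem:edge} gives
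\begin{equation}\label{eq:density}
\PP(\xi_k\ge y_k+\ell)\le C\frac\nu De^{-\ell/D}\quad(\ell\in\Z),\qquad c\nu\le\E N_k(y_k)\le C\nu .
\end{equation}

\begin{lem}\label{lem:mgf}
Let $\mathcal K'\subseteq\mathcal K$, $u\in\N$ and $Y:=\sum_{k\in\mathcal K'}N_k(y_k+u)$. For $-1\le s\le1$,
\[
\log\E e^{s(Y-\E Y)}\le C|s|^{3/2}\nu|\mathcal K'|.
\]
\end{lem}

\begin{proof}
By Fatou's lemma we may count only the particles below some large height, provided that the bound does not depend on that height. Then $\E e^{sY}=\det(1+(e^s-1)T)$, where the finite matrix $T$ is a restriction of \eqref{eq:kernel} and $\tr T=\E Y\le C\nu|\mathcal K'|$.

Put $p:=3/2$. For complex $z$,
\[
\log|1+z|-\operatorname{Re}z\le\min\{|z|^2/2,\,2|z|\}\le|z|^p .
\]
The eigenvalues $\lambda_i$ of $T$ satisfy Weyl's inequality $\sum|\lambda_i|^p\le\|T\|_p^p$; see \cite[Ch.~1]{Simon}. Hence
\[
\log\E e^{sY}\le(e^s-1)\tr T+|e^s-1|^p\|T\|_p^p,
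\]
and it suffices to prove that $\|T\|_p^p\le C\nu|\mathcal K'|$.

By \eqref{eq:kernel}, $T=WGW^*$. Here $G=\bigoplus_\ell G_\ell$ acts on $\ell^2(\mathcal K'\times\Z)$, and $W=\bigoplus_k(J^k_{x+\ell})_{x,\ell}$ is a submatrix of a unitary matrix, hence a contraction. The polar decomposition of $G$ and H\"older's inequality give
\[
\|T\|_p\le\bigl\|W|G^*|^{1/2}\bigr\|_{2p}\,\bigl\|W|G|^{1/2}\bigr\|_{2p}.
\]
Let $B$ be $|G|$ or $|G^*|$. Jensen's inequality in an eigenbasis of $WBW^*$ gives
\[
\|WB^{1/2}\|_{2p}^{2p}=\tr(WBW^*)^p\le\tr(B^pW^*W).
\]
The operator $B^p$ is block diagonal in $\ell$, and $W^*W$ is block diagonal in $k$, so only their diagonal entries contribute to the last trace. The diagonal entry of $W^*W$ at $(k,\ell)$ is at most $\PP(\xi_k\ge y_k+\ell)$. By \eqref{eq:density},
\[
\|T\|_p^p\le C\frac\nu D\sum_{\ell\in\Z}e^{-\ell/D}\|G_\ell\|_p^p .
\]

Put $x:=|\ell-\frac12|/D$. The elements of $\mathcal K'$ are at least $4L/D$ apart. So the sum of the squares in a row of $G_\ell$ is at most $(1-e^{-4x})^{-1}$ if $\ell\ge1$, and at most $e^{-4x}(1-e^{-4x})^{-1}$ if $\ell\le0$. Since $\|G_\ell\|_p^p\le|\mathcal K'|^{1/4}\|G_\ell\|_2^{3/2}$, in both cases
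\[
e^{-\ell/D}\|G_\ell\|_p^p\le C|\mathcal K'|\,e^{-x}(1-e^{-4x})^{-3/4}.
\]
The right-hand side is a decreasing integrable function of $x>0$, so its sum over $\ell$ is $O(D|\mathcal K'|)$.
\end{proof}

Now let $\pi^1,\dots,\pi^m$ be independent, let $u_1,\dots,u_m\in\N$, and let $\Gamma\subseteq\{1,\dots,m\}\times\mathcal K$. For $Y:=\sum_{(i,k)\in\Gamma}N_k^{\pi^i}(y_k+u_i)$, the lemma with $s=\pm c\delta^2$ gives
\begin{equation}\label{eq:conc}
\PP\bigl(|Y-\E Y|\ge\delta\nu|\Gamma|\bigr)\le2\exp(-c\delta^3\nu|\Gamma|)\qquad(0<\delta\le1).
\end{equation}

\subsection{Rearrangement along hooks: proof of Proposition~\ref{prop:upper}}

The probability of forming a chain decreases with $m$, so we may assume that $m/L$ is less than a small constant.

Given a chain $\pi^1\supseteq\dots\supseteq\pi^m$, the levels $\pi^i_j$ decrease in both $i$ and $j$. For $1\le i\le m$, let $\tau^i$ be the plane partition whose successive levels are
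\[
\pi^1_{m+1-i}\supseteq\pi^2_{m+1-i}\supseteq\dots\supseteq\pi^i_{m+1-i}\supseteq\pi^i_{m+2-i}\supseteq\pi^i_{m+3-i}\supseteq\cdots .
\]
Each $\pi^i_j$ is used exactly once: in $\tau^i$ if $i+j>m$, and in $\tau^{m+1-j}$ otherwise. Thus $(\pi^i)\mapsto(\tau^i)$ is injective on chains and preserves the total size, and therefore the product probability.

Let $i\le\lceil m/4\rceil$ and $u_i:=m+1-2i$, so that $m/4\le u_i\le m$. For $j\ge i$ we have $\tau^i_j=\pi^i_{j+u_i}$. In each slice, the $j$th particle of $\tau^i$ then lies exactly $u_i$ above the $(j+u_i)$th particle of $\pi^i$. Consequently
\begin{equation}\label{eq:hook}
N_k^{\tau^i}(y_k+u_i)\le\max\bigl\{i-1,\ N_k^{\pi^i}(y_k)-u_i\bigr\}\le N_k^{\pi^i}(y_k)-\frac m4+m\cdot1\bigl\{N_k^{\pi^i}(y_k)<m\bigr\}.
\end{equation}

Take $\nu:=\omega m$, where $\omega$ is a large constant. Put $\Gamma_0:=\{1,\dots,\lceil m/4\rceil\}\times\mathcal K$ and $g:=|\Gamma_0|$. For an arbitrary $m$-tuple $\pi$ of plane partitions, define
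\[
Y(\pi):=\sum_{(i,k)\in\Gamma_0}N_k^{\pi^i}(y_k),\qquad Y'(\pi):=\sum_{(i,k)\in\Gamma_0}N_k^{\pi^i}(y_k+u_i),
\]
and let $Z(\pi)$ be the number of terms of $Y(\pi)$ that are less than $m$. By \eqref{eq:density}, the particle density at and above $y_k$ is at most $C\nu/D=C(\omega m/L)^{1/3}$. Hence $\E Y-\E Y'\le mg/16$ once $m/L$ is small in terms of $\omega$. On the other hand, \eqref{eq:hook} gives
\[
Y'(\tau)\le Y(\pi)-mg/4+mZ(\pi).
\]
Every chain therefore satisfies at least one of
\[
Y(\pi)\ge\E Y+\frac{mg}{16},\qquad Y'(\tau)\le\E Y'-\frac{mg}{16},\qquad Z(\pi)\ge\frac g{16}.
\]

In the third case there is a set $\Gamma\subseteq\Gamma_0$ with $|\Gamma|\ge g/16$ on which all terms are less than $m$. Each term has mean at least $c\omega m$. By \eqref{eq:conc} and a union bound over $\Gamma$, this case has probability at most $2^{g+1}e^{-c\omega mg}\le e^{-mg}$ if $\omega$ is large enough. Fix such an $\omega$.

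By \eqref{eq:conc} with $\delta=1/(16\omega)$, each of the first two cases has probability at most $2e^{-cmg}$. For the second case we use that $\pi\mapsto\tau$ is injective and preserves probabilities. Finally, $mg\ge cm^2D\ge cm^{8/3}L^{1/3}$. \qed

\section{Lower bound for $s_{n,m}$}\label{sec:lower}

Let $C_0$ be a large constant and $c_0$ a small one. Assume that $2\le m\le c_0L$ and that $H$ is an integer with $H\ge C_0\log(L/m)$. Put
\[
h_0:=mH,\qquad U:=h_0^{2/3}L^{4/3},\qquad A:=4\zeta(2)L^2 .
\]
Note that $h_0\ge m\log(L/m)\ge\log L$.

\subsection{The cost of a translation}

For $h\in\N$, let $\sigma^{[h]}:=\{x\in\N^3:x+h\one\in\sigma\}$. This plane partition has height function $(\eta_\sigma-h)_+$, and the number of cells lost is
\[
r_h(\sigma):=|\sigma|-|\sigma^{[h]}|=\sum_v\min\{\eta_\sigma(v),h\}.
\]
To pass from $\sigma$ to $\sigma^{[h]}$, we peel off $h$ Young diagrams in each of the three coordinate directions in turn. These $3h$ diagrams and $\sigma^{[h]}$ determine $\sigma$. Since $\log P(e^{-s})\le\zeta(2)/s$, for every $\pi$ we have
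\begin{equation}\label{eq:peel}
\sum_{\sigma:\ \sigma^{[h]}=\pi}q^{r_h(\sigma)/2}\le P(q^{1/2})^{3h}\le e^{3htA/2}.
\end{equation}
Multiplying by $\PP(\pi)$ and summing gives $\E q^{-r_h/2}\le e^{3htA/2}$. In particular,
\begin{equation}\label{eq:r1}
\PP(r_1\ge3A+u)\le e^{-tu/2}.
\end{equation}
The constant $A$ is also the area of a facet, so that \eqref{eq:peel} loses nothing at the leading order. This is the content of the next lemma.

\begin{lem}\label{lem:volume}
With probability $1-O(1/L)$, we have $|r_h(\sigma)-3hA|\le ChU$ for all $0\le h\le h_0$.
\end{lem}

\begin{proof}
The upper bound follows from $r_h\le hr_1$ and \eqref{eq:r1} with $u=U$.

For the lower bound, let $D_k:=(\omega h_0)^{2/3}\Lambda_k^{1/3}$ and $y_k:=\lfloor b_k-\kappa D_k\rfloor$, where $\omega$ is a large constant. There are $O(L\log L)$ slices with $\Lambda_k\ge\omega h_0$. For these, \eqref{eq:edge2} gives $\E N_k(y_k)\ge c\omega h_0$, and Chernoff's bound gives $\PP(N_k(y_k)<h_0)\le e^{-3h_0}\le L^{-3}$. For the other slices, $b_k\le2\Lambda_k\le2D_k$. By \eqref{eq:height}, with probability $1-O(1/L)$ we therefore have, for all $k$,
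\[
\#\{y\ge1:\eta_\sigma(v(k,y))\ge h_0\}\ge b_k-(\kappa+1)D_k .
\]
Now $\sum_kD_k=O(U)$. The equation $|k|+2i+1=j$ has exactly $j$ solutions $(k,i)\in\Z\times\N$, so
\[
\sum_kb_k=\sum_{j\ge1}\frac{2j}{e^{tj/2}+1}=A+O(L).
\]
Thus at least $A-CU$ lines of height at least $h_0$ enter $\N^3$ at a point $(x,y,0)$ with $x,y\ge1$. By symmetry the same holds for the other two coordinate planes. The three sets of lines are disjoint, and each line contributes $h$ to $r_h$.
\end{proof}

\subsection{Plane partitions with close height functions}

\begin{lem}\label{lem:classes}
There is a set of plane partitions, of probability $1-O(m/L)$, that can be divided into at most $\exp(Cm^{5/3}L^{1/3})$ classes such that $\max_v|\eta_\sigma(v)-\eta_{\sigma'}(v)|\le H$ within each class.
\end{lem}

\begin{proof}
\emph{The case $m\le L^{7/8}$.} Here $H\ge\frac18C_0\log L$. We have $\sum_v\Var\eta_\sigma(v)\le\E|\sigma|^2=O(L^6)$. By Lemma~\ref{lem:var} and \eqref{eq:tail}, the probability that $|\eta_\sigma(v)-\E\eta_\sigma(v)|\ge H/2$ for some $v$ is at most $L^Ce^{-H/2}\le1/L$. One class suffices.

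\emph{The case $m>L^{7/8}$.} Let $R:=\lceil(L/m)^2\rceil\le2L^{1/4}$, so that $H\ge\frac13C_0\log R$. Cut every slice into blocks $[jR,(j+1)R)$. Call a block \emph{exceptional} if the number of particles in one of its final segments differs from its mean by at least $H/2$.

For the empty plane partition, the particles occupy exactly the negative integers. Let $I_k$ be the smallest interval outside which slice $k$ has this configuration. The set $\{y:\eta_\sigma(v(k,y))>0\}$ is either empty or an interval containing $0$. By \eqref{eq:height}, it follows that $\sum_k|I_k|\le2r_1$ and $I_k\subseteq[-r_1,r_1]$. Writing $\rho$ for the occupation probability of a site, we obtain from \eqref{eq:r1} that
\[
\sum_{\text{all sites}}\rho(1-\rho)\le2\E r_1=O(L^2).
\]
Within a slice the occupation variables are negatively correlated, so the variance of a count is at most the sum of $\rho(1-\rho)$ over its sites. By Lemma~\ref{lem:var} and \eqref{eq:tail}, the expected number of exceptional blocks is therefore at most $R^Ce^{-H/2}L^2\le L^2R^{-3}$.

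Slice $k$ has $I_k\ne\emptyset$ with probability at most $\E N_k(0)\le\max|V_k|$, which is bounded in \eqref{eq:V}. Hence, with probability $1-O(m/L)$, the following three statements hold: $r_1\le4A$; $I_k=\emptyset$ for $|k|>L^{3/2}$; and there are at most $L^2R^{-2}$ exceptional blocks.

Classify these plane partitions by the following data: the intervals $I_k$; for each block meeting $I_k$, its number of particles and whether it is exceptional; and, if it is, its whole configuration. There are $O(L^2/R)$ such blocks. The logarithm of the number of classes is thus
\[
O\Bigl(L^{3/2}\log L+\frac{L^2}R\log R+\frac{L^2}{R^2}\,R\Bigr)=O\bigl(m^2\log(L/m)\bigr)=O(m^{5/3}L^{1/3}).
\]
Two members of a class have the same number of particles in every block. Their counts in a final segment of a block differ by at most $H$. So their functions $N_k(y)$ differ by at most $H$, and \eqref{eq:height} finishes the proof.
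\end{proof}

\subsection{Stacking the layers: proof of Theorem~\ref{thm:main}}

It remains to prove the right inequality in \eqref{eq:main}. Let $n_1:=2\zeta(3)L^3$ and
\[
\mathcal E:=th_0U=(mH)^{5/3}L^{1/3}.
\]
The function $\beta x^{2/3}-tx$ has its maximum $\zeta(3)L^2$ at $x=n_1$, with second derivative of order $L^{-4}$. By \eqref{eq:wright} and \eqref{eq:logM}, we have $\PP(|\sigma|=j)\asymp L^{-2}$ for $|j-n_1|\le L^2$. The event
\[
n_1-m^{2/3}L^{4/3}\le|\sigma|\le n_1
\]
thus has probability at least $c(m/L)^{2/3}$. For small $c_0$, this is more than twice the total probability excluded in Lemmas~\ref{lem:volume} and~\ref{lem:classes}. Intersecting this event with the event of Lemma~\ref{lem:volume} and with a suitable class gives a set $\mathcal C$ of probability at least $e^{-O(\mathcal E)}$. Hence
\[
\log|\mathcal C|\ge\zeta(3)L^2+tn_1-O(\mathcal E).
\]

Let $0\le h\le h_0$. By \eqref{eq:peel} and Lemma~\ref{lem:volume}, each fibre of the map $\sigma\mapsto\sigma^{[h]}$ on $\mathcal C$ has at most $\exp(3htA+O(\mathcal E))$ elements. Its image $\mathcal C^{[h]}$ therefore satisfies
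\[
\log|\mathcal C^{[h]}|\ge\zeta(3)L^2+t(n_1-3hA)-O(\mathcal E).
\]
The members of $\mathcal C^{[h]}$ have size at most $n_1-3hA+C_1h_0U$, for an absolute constant $C_1$.

Choose $\pi^i\in\mathcal C^{[(i-1)H]}$ arbitrarily for $1\le i\le m$. For $\sigma,\sigma'\in\mathcal C$ we have $\eta_{\sigma'}-iH\le\eta_\sigma-(i-1)H$, so every choice is a chain. Its total size is at most
\[
n(L):=mn_1-3AH\binom m2+C_1mh_0U .
\]
Thus
\begin{equation}\label{eq:count}
\log\sum_{j\le n(L)}s_{j,m}\ge m\zeta(3)L^2+\frac{n(L)}L-O(m\mathcal E).
\end{equation}

Given $n$ and $m$, let $L_*$ be as in \eqref{eq:saddle}, and put $H:=\lceil C_0\log(2L_*/m)\rceil$. Suppose first that $m/L_*$ is less than a small constant. Then $h_0/L_*$ is small. For all $L\in[L_*/2,2L_*]$ our assumptions hold, and $n(L)=2\zeta(3)mL^3(1+O(h_0/L))$. By continuity, $n(L)=n$ for one such $L$.

Adding a cell at the end of an unrestricted axis shows that $s_{j,m}$ is nondecreasing in $j$. From \eqref{eq:count} and \eqref{eq:saddle} we now obtain
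\[
\Delta_{n,m}\le O(m\mathcal E)+\log(n+1)=O\bigl(m^{8/3}L_*^{1/3}H^{5/3}\bigr).
\]
Since $L_*/m\asymp(n^{1/4}/m)^{4/3}$, this is the required bound. In the remaining case $m\asymp n^{1/4}$, and the bound follows from $s_{n,m}\ge1$. \qed

\subsection{Comparison with products}

\begin{proof}[Proof of Corollary~\ref{cor:mac}]
For $2\le m\le2L$, the logarithm of \eqref{eq:mac} at $z=q$ is
\[
\sum_{0\le j<m}\sum_{\ell\ge1}\frac{q^{j\ell}}{4\ell\sinh^2(\ell t/2)}\le m\log M(q)-\sum_{0\le j<m}\frac{1-q^j}{4\sinh^2(t/2)}\le m\zeta(3)L^2-cm^2L .
\]
Taking $L=L_*$ gives $\log\hat s_{n,m}\le\beta m^{1/3}n^{2/3}-cm^{5/3}n^{1/3}$. By \eqref{eq:main}, with $\alpha=mn^{-1/4}$, the ratio of $\Delta_{n,m}$ to $m^{5/3}n^{1/3}$ is $O(\alpha^{8/9}\log^{5/3}(2/\alpha))$. This tends to $0$ with $\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:product}]
Proposition~\ref{prop:upper} gives the upper bound in \eqref{eq:gf}. The lower bound follows from $S_m(q)\ge s_{n,m}q^n$ with $n=\lfloor2\zeta(3)mL^3\rfloor$ and \eqref{eq:main}.

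Suppose that $c_k$ is eventually a quasi-polynomial. Up to finitely many terms, $\sum c_kk^{-s}$ is then a finite combination of shifted Hurwitz zeta functions. It grows polynomially in vertical strips, and its poles are simple and lie at positive integers. The Mellin transform of $\log S_m(e^{-t})$ is $\Gamma(s)\zeta(s+1)\sum c_kk^{-s}$. Moving the line of inversion to $\operatorname{Re}s=-1/2$ shows that $\log S_m(e^{-t})$ is a polynomial in $1/t$ plus $O(\log(1/t))$. This contradicts \eqref{eq:gf}.
\end{proof}

\section{Phase transitions in $d$-dimensional partitions}\label{sec:pt}

We now prove Theorem~\ref{thm:pt}. Auxiliary symbols are local to this section, and constants may depend on $d$. As before, $p_d(n,m)$ is nondecreasing in $n$. We may therefore count diagrams of size at most $n$, at the cost of a factor $n+1$.

\subsection{Supercritical phase: $m\gg n^{1/(d+1)}$}

\begin{lem}\label{lem:box}
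Let $d\ge1$, $L\ge1$ and $B\ge4$. At most $\exp(\ve_BL^d)$ diagrams in $\N^{d+1}$ of size at most $L^{d+1}$ have a given intersection with $[0,BL)^{d+1}$, where $\ve_B:=CB^{-1}\log^dB$.
\end{lem}

\begin{proof}
Divide $\N^{d+1}$ into the boxes $\prod_i[2^{k_i}-1,2^{k_i+1}-1)$. For such a box put $k:=\max_ik_i$ and $J:=\sum_i(k-k_i)$. If it is not contained in the cube, then $2^k\ge BL/2$. A diagram of size at most $L^{d+1}$ can meet it only if $\prod_i2^{k_i}\le L^{d+1}$, that is, if $J\ge J_k:=(d+1)\log_2(2^k/L)$.

Cut the box into rectangles parallel to its two longest sides. An $a\times b$ rectangle has $\binom{a+b}b$ order ideals, so the box has at most $\exp(C(1+J)2^{dk-J})$ order ideals. There are $O((1+J)^{d-1})$ boxes with given $k$ and $J$. The logarithm of the number of diagrams is therefore at most
\[
C\sum_{2^k\ge BL/2}\ \sum_{J\ge J_k}(1+J)^d2^{dk-J}\le C\sum_{2^k\ge BL/2}(1+J_k)^dL^{d+1}2^{-k}\le\ve_BL^d .\qedhere
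\]
\end{proof}

With \eqref{eq:gamma}, the lemma shows that $\log p_d(n,m)\sim\gamma_dn^{d/(d+1)}$ when $mn^{-1/(d+1)}\to\infty$.

\subsection{Subcritical phase: $m=o(n^{1/(d+1)})$}

\begin{prop}\label{prop:sub}
If $d\ge2$ and $1\le m=o(n^{1/(d+1)})$, then $\log p_d(n,m)\sim\gamma_{d-1}m^{1/d}n^{(d-1)/d}$.
\end{prop}

\begin{proof}
Put $L:=(n/m)^{1/d}$, so that $m=o(L)$ and the claimed value is $\gamma_{d-1}mL^{d-1}$. Fix $\ve>0$. The sizes of the layers can be chosen in $e^{O(m\log L)}$ ways. Also $\log p_{d-1}(j)\le(\gamma_{d-1}+\ve)j^{(d-1)/d}+O_\ve(1)$. Concavity now gives the upper bound.

For the lower bound, Lemma~\ref{lem:box} provides $B$ such that, for large $L$, at least $\exp((\gamma_{d-1}-\ve)L^{d-1})$ diagrams of size at most $L^d$ lie in $[0,BL)^d$. Define their heights on $\Z^d/\Z\one\cong\Z^{d-1}$ as in Section~\ref{sec:pp}. The heights vanish outside a fixed box of side $O(BL)$ and change by at most $1$ between neighbours. Their restrictions to $R\Z^{d-1}$ thus take at most $(2R+1)^{C(BL/R)^{d-1}}\le e^{\ve L^{d-1}}$ values, for a large fixed $R$. Let $\mathcal C$ be a largest family with the same restriction. Its height functions differ by at most $H:=2dR$.

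As in Section~\ref{sec:lower}, any choice of $\pi^i\in\mathcal C^{[(i-1)H]}$ is a chain, and its size is at most $n$. For $h\le mH=o(L)$, the cells lost in $\sigma\mapsto\sigma^{[h]}$ lie in $d$ slabs of thickness $h$. Each fibre therefore has at most
\[
\binom{\lceil BL\rceil+h}h^{d\lceil BL\rceil^{d-2}}=e^{o(L^{d-1})}
\]
elements. We obtain at least $\exp((\gamma_{d-1}-2\ve-o(1))mL^{d-1})$ chains.
\end{proof}

\subsection{Critical phase: $m\asymp n^{1/(d+1)}$}

An \emph{array} is an integer-valued function on a box in $\N^d$ that is nonincreasing in each coordinate. We use the following gluing operation. Suppose that a box is tiled by cubes of side $b$, indexed by a subset of $\{0,\dots,k-1\}^d$. Let $G$ be a nonincreasing real function on the box, and on each cube choose an array within $\delta$ of $G$. Add $\lceil2\delta\rceil\sum_i(k-j_i)$ on the cube with index $(j_1,\dots,j_d)$. The result is an array $u$ on the whole box, it determines the choices, and
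\begin{equation}\label{eq:glue}
G\le u\le G+\delta+dk\lceil2\delta\rceil .
\end{equation}

For $s\in(-\infty,0]^d$, let $T(s,\eta,b)$ count the arrays on $\{0,\dots,b-1\}^d$ that lie within $\eta b$ of $s\cdot x$. Define
\[
\ent(s):=\inf_{\eta>0}\ \limsup_{b\to\infty}b^{-d}\log T(s,\eta,b).
\]
This function is upper semicontinuous, and counting line by line gives $0\le\ent(s)\le C(1+|s|)$. Gluing with $G(x)=s\cdot x$ gives $T(s,C\eta,b')\ge T(s,\eta,b)^{\lfloor b'/b\rfloor^d}$ for $b'\ge b\ge1/\eta$. Hence
\begin{equation}\label{eq:liminf}
\liminf_{b\to\infty}b^{-d}\log T(s,\eta,b)\ge\ent(s)\qquad(\eta>0).
\end{equation}

Let $Z(L,\alpha)$ be the number of $d$-dimensional partitions of size at most $L^{d+1}$ with at most $\alpha L$ layers.

\begin{prop}\label{prop:crit}
For $0<\alpha<\infty$, the limit $\Phi_d(\alpha):=\lim_{L\to\infty}L^{-d}\log Z(L,\alpha)$ exists.
\end{prop}

\begin{proof}
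Let $\bar\Phi$ be the upper limit, which is at most $\gamma_d$. Fix $B\ge\max\{\alpha,4\}$ and put $\Omega:=[0,\alpha)\times[0,B)^{d-1}$. Place the bound on the first coordinate. A diagram inside $[0,BL)^{d+1}$ is then an array $u$ on the lattice points of $L\Omega$.

The rescaled functions $u(\lfloor Lx\rfloor)/L$ are nonincreasing on $\Omega$, take values in $[0,B+1]$, and have integral at most $1$. The set of all functions with these properties is compact in $L^1$. By Lemma~\ref{lem:box} and a finite covering argument, it contains a function $g$ such that, for every neighbourhood $\mathcal U$ of $g$,
\[
\limsup_{L\to\infty}L^{-d}\log\#\{\text{rescaled arrays in }\mathcal U\}\ge\bar\Phi-\ve_B .
\]
A function that is monotone in each coordinate is differentiable almost everywhere \cite{CC}. Moreover $\nabla g$ is integrable, since $g$ is bounded and monotone. Put $\mathcal I:=\int_\Omega\ent(\nabla g)$.

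\emph{Step 1: $\bar\Phi-\ve_B\le\mathcal I$.} Let $\ve>0$. By the theorems of Lebesgue and Vitali, all of $\Omega$ except a set of measure $\ve$ is covered by finitely many disjoint cubes $Q$ with the following property. If $Q$ has centre $x$ and side $\delta$, then for some $\eta>0$ the function $g$ is within $\eta\delta$ of its tangent plane at $x$ on the doubled cube $2Q\subset\Omega$, and
\[
\limsup_{b\to\infty}b^{-d}\log T(\nabla g(x),3\eta,b)\le\ve+\frac1{|Q|}\int_Q\ent(\nabla g).
\]
The value of a monotone function at a point lies between its averages over small cubes just above and just below that point. So, if $\mathcal U$ is small enough, every rescaled array in $\mathcal U$ is within $2\eta\delta$ of the tangent plane on $Q$. For large $L$, its restriction to a lattice cube of side $\lfloor\delta L\rfloor$ in $LQ$ then has at most $T(\nabla g(x),3\eta,\lfloor\delta L\rfloor)$ possibilities.

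At most $2\ve L^d$ sites remain. They lie on $O_B(L^{d-1})$ parallel lines, along each of which the values are monotone with range $O_B(L)$. These values can be chosen in at most $\exp(O_B(\ve\log(1/\ve))L^d)$ ways. Letting $L\to\infty$ and then $\ve\to0$ proves the claim.

\emph{Step 2: the lower limit is at least $\mathcal I$.} Fix $\eta>0$ and $b\ge1/\eta$. Starting from the origin, tile the largest possible sub-box of $L\Omega$ by cubes of side $b$, and let $G(x):=Lg(x/L)$. Let $x$ be an interior point at which $g$ is differentiable. On the cube containing $\lfloor Lx\rfloor$, the function $G$ differs by $o(1)$ from an affine function of slope $\nabla g(x)$, as $L\to\infty$. That cube then carries at least $T(\nabla g(x),\eta,b)$ arrays within $\eta b+2$ of $G$. Every cube carries at least one, namely $\lfloor G\rfloor$.

Apply Fatou's lemma as $L\to\infty$, and again, using \eqref{eq:liminf}, as $b\to\infty$. For a large fixed $b$ and all large $L$, gluing produces at least $\exp((\mathcal I-\eta)L^d)$ arrays. By \eqref{eq:glue} they are nonnegative and have size at most $(1+O_B(\eta))L^{d+1}$. They are therefore counted by $Z((1+C_B\eta)L,\alpha)$ for some constant $C_B$. Let $\eta\to0$.

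The two steps show that the lower limit is at least $\bar\Phi-\ve_B$. Let $B\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pt}]
For $\lambda\ge1$ we have $Z(L,\alpha)\le Z(L,\lambda\alpha)\le Z(\lambda L,\alpha)$. Hence
\[
\Phi_d(\alpha)\le\Phi_d(\lambda\alpha)\le\lambda^d\Phi_d(\alpha),
\]
so $\Phi_d$ is nondecreasing and continuous. Lemma~\ref{lem:box} gives $\Phi_d(\alpha)\to\gamma_d$ as $\alpha\to\infty$. Proposition~\ref{prop:sub}, applied along sequences in which $\alpha\to0$ and $n$ grows sufficiently fast, gives $\Phi_d(\alpha)\sim\gamma_{d-1}\alpha^{1/d}$. In particular $\Phi_d>0$.

To prove uniformity, it suffices to consider sequences along which $n\to\infty$ and $mn^{-1/(d+1)}$ converges in $[0,\infty]$. The limits $0$ and $\infty$ are covered by the subcritical and supercritical phases. Any other limit is covered by Proposition~\ref{prop:crit}, monotonicity in $m$, and the continuity of $\Phi_d$.
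\end{proof}

\end{document}
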